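\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proofend}{\hfill$\blacksquare$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof.} }{\proofend}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}

\title{On Avoider-Enforcer games and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the monotone $(a:b)$ Avoider-Enforcer game on a finite set $X$, Avoider and Enforcer take turns claiming at least $a$ and at least $b$ elements, respectively. Given an increasing property $\F$, Enforcer wins if Avoider's set ends up in $\F$. Let $p_c(\F)$ be the density at which a random subset of $X$ lies in $\F$ with probability $1/2$.

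We prove that Enforcer wins the $(1:1)$ game if $p_c(\F)\leq 1/8$, and that Avoider wins it if $p_c(\F)\geq 7/8$. For general biases, Enforcer wins if $p_c(\F)\leq c/(b\log(eb))$, where $c$ is an absolute constant. These bounds depend neither on the size of the board nor on the sizes of the losing sets. It follows that, for fixed biases and \emph{every} increasing property, the game on a random board has the same threshold as the property itself, up to a constant factor.

The proof uses a potential function in which Enforcer is free to correlate the elements of the random set.
\end{abstract}

\section{Introduction}

An \textbf{Avoider-Enforcer game} is given by a finite set $X$, the \textbf{board}, and a family $\F$ of subsets of $X$. Two players, Avoider and Enforcer, alternately claim free elements of $X$ until none is left. Enforcer wins if Avoider's set belongs to $\F$, and Avoider wins otherwise. We always assume that $\F$ is an \textbf{increasing property}: it is closed under taking supersets, $\emptyset\notin\F$ and $X\in\F$.

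Two sets of rules are in common use. In the \textbf{strict} $(a:b)$ game \cite{HKS}, Avoider claims exactly $a$ elements per move and Enforcer exactly $b$. In the \textbf{monotone} $(a:b)$ game, introduced by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{Rules}, they claim at least $a$ and at least $b$ elements. In both versions, a player who finds too few free elements claims all of them.

A principle going back to Chv\'atal and Erd\H{o}s \cite{CE}, often called the \textbf{probabilistic intuition}, says that optimal play tends to have the same outcome as random play. Balogh and Martin \cite{BM} determined the asymptotic duration of the strict $(1:1)$ game on $K_n$ in which Avoider must avoid a fixed non-bipartite graph. Their Enforcer keeps the position pseudo-random, and the Regularity Lemma then finds the forbidden graph. This suggests a general question. Can Enforcer force \emph{every} increasing property that a suitably sparse random set is likely to have?

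Few general tools are available for these games, as Krivelevich notes in his survey \cite{Survey}. The criteria of Hefetz, Krivelevich and Szab\'o \cite{HKS} and of Bednarska-Bzd\c{e}ga \cite{BB} are first moment conditions. Ferber, Krivelevich and Naor \cite{FKN} analyzed the case in which the minimal losing sets are disjoint. Games on random boards, first studied by Stojakovi\'c and Szab\'o \cite{SS}, have been treated one property at a time. Ferber, Glebov, Krivelevich and Naor \cite{FGKN} handled the monotone Hamiltonicity, perfect matching and $k$-connectivity games on a random graph, and Kronenberg, Mond and Naor \cite{KMN} handled games for a fixed subgraph, played on the vertices of a random graph. In each of these cases, for fixed biases, Enforcer wins the monotone game at the order of density at which the property first appears.

The closest earlier result concerns a different game. Nenadov \cite{Nenadov} recently proved that, in the Picker-Chooser game, Picker can force any increasing property with a bias proportional to the reciprocal of its threshold. Picker selects the few elements from which his opponent must choose. Enforcer has no such control, since Avoider may take anything that he leaves on the board. Indeed, under the strict rules the answer to our question is negative. If the minimal losing sets are $n$ disjoint pairs which partition $X$, then a random set of density $10/\sqrt n$ is likely to contain one of them, but Avoider wins the strict $(1:1)$ game by a pairing strategy.

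We show that under the monotone rules the answer is positive, at a density which depends only on Enforcer's bias.

\subsection{Main Results}

All logarithms are natural, and all of our theorems hold no matter which player starts.

\begin{definition}
Let $X_p$ be the random subset of $X$ which contains each element independently with probability $p$, and let $\mu_p(\F)=\Pr[X_p\in\F]$. The \textbf{threshold} $p_c(\F)$ is the unique $p$ for which $\mu_p(\F)=1/2$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $c=10^{-7}$. Let $\F$ be an increasing property on a finite board, and let $a,b$ be positive integers. In the monotone $(a:b)$ game,
$$ \mbox{Enforcer wins if}\quad p_c(\F)\leq\frac{c}{b\log(eb)},
\qquad\mbox{and Avoider wins if}\quad p_c(\F)\geq 1-\frac{c}{a\log(ea)}. $$
\end{theorem}

The main point is that nothing about $X$ or $\F$ enters the hypothesis except the threshold. The dependence on $b$ is best possible up to the constant and the logarithm: in the $(1:b)$ game Avoider can avoid having more than $\lceil |X|/(b+1)\rceil$ elements, and the threshold of this property tends to $1/(b+1)$.

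For the unbiased game we obtain much better constants. We also show that some loss is unavoidable, so the prediction of random play at density $1/2$ is false in general.

\begin{theorem}\label{thm:unbiased}
Let $\F$ be an increasing property on a finite board.
\begin{itemize}
\item[(i)] If $\mu_{1/8}(\F)>1/8$, then Enforcer wins the monotone $(a:1)$ game for every $a$. If Avoider claims exactly one element per move, he can do so by claiming one or two elements per move.
\item[(ii)] If $\mu_{7/8}(\F)<7/8$, then Avoider wins the monotone $(1:b)$ game for every $b$.
\end{itemize}
On the other hand, for every $p>1/3$ there are increasing properties $\F$ with $\mu_p(\F)$ arbitrarily close to $1$ for which Avoider wins the monotone $(1:1)$ game.
\end{theorem}

By (i), the pairing obstruction in the strict game disappears as soon as Enforcer has the option of claiming a second element.

Because the size of the board plays no role, we can locate the threshold of every monotone game on a random board. In the game on $X_r$, both players see $X_r$ before play begins, and the losing sets are the members of $\F$ contained in $X_r$.

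\begin{theorem}\label{thm:random}
Let $\F$ be an increasing property on $X$ and let $a,b$ be positive integers. Put $p=1/8$ if $b=1$, and $p=c/(b\log(eb))$ otherwise. Then, for every $r\in[0,1]$,
$$ 2\mu_{pr}(\F)-1\leq\Pr\left[\mbox{\rm Enforcer wins the monotone $(a:b)$ game on $X_r$}\right]\leq\mu_r(\F). $$
\end{theorem}

So every threshold theorem for random sets is also a threshold theorem for games. For example, fix $a$, $b$, $k\geq3$ and $\Delta\geq 2$, and let $C$ be a large constant. Subject to the obvious divisibility conditions, with high probability Enforcer can force Avoider to build
\begin{itemize}
\item a $K_k$-factor in $G(n,r)$, if $r\geq Cn^{-2/k}(\log n)^{1/\binom k2}$, by \cite{JKV};
\item a perfect matching in the random $k$-uniform hypergraph with edge probability $r\geq Cn^{1-k}\log n$, by \cite{JKV};
\item the square of a Hamilton cycle in $G(n,r)$, if $r\geq Cn^{-1/2}$, by \cite{KNP};
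\item copies of all $n$-vertex trees of maximum degree at most $\Delta$ in $G(n,r)$, if $r\geq C(\log n)/n$, by \cite{Mont}.
\end{itemize}
In each case the cited paper shows that the random board has the property with high probability at a density of this order, and the order is best possible. Nothing similar holds for unbiased Maker-Breaker games. There the threshold for the $K_4$-game is $n^{-2/5}$ (see \cite{NSS}), although $K_4$ appears at $n^{-2/3}$.

As in \cite{Nenadov}, and in the spirit of Erd\H{o}s and Selfridge \cite{ES}, we evaluate a position by the probability that a random completion of Avoider's set lies in $\F$. With the product measure this is not enough, because a move of Enforcer can make other elements worthless, and Avoider then takes those. On disjoint losing sets the remedy is to remove a whole set at once (compare \cite{FKN}). The new idea is to create such sets for an arbitrary property. Enforcer may tie elements together into positively correlated blocks, and he uses the blocks which maximize the probability of $\F$. Maximality guarantees that removing the cheapest block leaves every other block valuable.

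In Section~\ref{sec:blocks} we define the potential and describe Enforcer's strategy. In Section~\ref{sec:merge} we prove the key property of a maximizing system of blocks. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some open problems.

\section{Systems of blocks}\label{sec:blocks}

Fix $X$, $\F$ and $b$. The model has two parameters, a number $q\in(0,1]$ and a non-increasing function $\alpha:\{1,2,\ldots\}\to(0,1)$. They will be chosen in Section~\ref{sec:proofs}. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$.

\begin{definition}
A \textbf{system} on $Z\subseteq X$ is a family $\cS$ of pairwise disjoint nonempty subsets of $Z$, called \textbf{blocks}. The blocks need not cover $Z$. Give each block $B$ a \textbf{switch}, which is on with probability $\alpha(|B|)$, and give each element of $B$ a \textbf{coin}, which shows heads with probability $q$, all independently. The random set $R(\cS)$ consists of the elements whose coin shows heads and whose block is switched on.
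\end{definition}

\begin{definition}
A \textbf{position} is a pair $(A,Z)$ of disjoint subsets of $X$. The \textbf{value} of a system $\cS$ on $Z$, and the \textbf{potential} of the position, are
$$ V_A(\cS)=\Pr\left[A\cup R(\cS)\in\F\right]\qquad\mbox{and}\qquad\Phi(A,Z)=\max_{\cS}V_A(\cS), $$
where the maximum is over all systems on $Z$. A system attaining the maximum is \textbf{optimal}.
\end{definition}

In the game, $A$ will be Avoider's set and $Z$ the set of free elements. We write $V$ for $V_A$ when $A$ is clear. We will often vary the probability of a single switch or coin. Since $\F$ is increasing, \emph{the value is an affine, non-decreasing function of each of these probabilities.}

\begin{lemma}\label{lem:basic}
We have $\Phi(\emptyset,X)\geq\mu_{\alpha(1)q}(\F)$. The potential $\Phi(A,Z)$ is non-decreasing in $Z$, and $\Phi(A+x,Z-x)\geq\Phi(A,Z)$ for every $x\in X\setminus A$.
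\end{lemma}

\begin{proof}
For the first statement, use the system of all singletons. The second is clear. For the third, take an optimal system for $(A,Z)$, add $x$ to $A$, and remove $x$ from its block if it has one. What is left of that block is switched on with at least the same probability as before, so the value does not decrease.
\end{proof}

\begin{definition}
A \textbf{trap} for the position $(A,Z)$ is a nonempty set $W\subseteq Z$ such that $|Z\setminus W|\geq b$ and
$$ \Phi(A+x,W-x)\geq\Phi(A,Z)\qquad\mbox{for every }x\in W. $$
\end{definition}

\begin{lemma}\label{lem:strategy}
Let $\theta\geq0$, and suppose that every position $(A,Z)$ with $A\notin\F$ and $\Phi(A,Z)>\theta$ has a trap. If $\mu_{\alpha(1)q}(\F)>\theta$, then Enforcer wins the monotone $(a:b)$ game for every $a$. If Avoider claims exactly one element per move, he needs at most $2b$ elements per move.
\end{lemma}

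\begin{proof}
By Lemma~\ref{lem:basic}, the potential exceeds $\theta$ at the start, and also after Avoider's opening move if she starts. Suppose that it is Enforcer's turn, $\Phi(A,Z)>\theta$ and $A\notin\F$. He chooses a trap $W$ and claims $Z\setminus W$, which is a legal move. Avoider must now claim some $x\in W$. This brings the potential above $\theta$ again, and by Lemma~\ref{lem:basic} any further elements that she claims do not decrease it. So the game continues for as long as $A\notin\F$. As the board is finite, Enforcer wins.

Now suppose that Avoider claims one element per move. After choosing $W$, Enforcer claims all the free elements outside $W$ if there are at most $2b$ of them. Otherwise he claims exactly $b$ of them. If Avoider replies outside $W$, then at least $b$ free elements remain outside $W$, and by Lemma~\ref{lem:basic} we still have $\Phi(A+x,W-x)>\theta$ for all $x\in W$. So he repeats this step with the same $W$. Eventually she claims an element of $W$. The potential then exceeds $\theta$, and he has either won or can choose a new trap.
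\end{proof}

\section{The Merging Lemma}\label{sec:merge}

Throughout this section, $\cS$ is an optimal system for a position $(A,Z)$.

\begin{definition}
The \textbf{loss} of a subfamily $\cY\subseteq\cS$ is $L(\cY)=V(\cS)-V(\cS\setminus\cY)$.

Let $\cY$ and $\cY'$ be disjoint nonempty subfamilies of $\cS$, with unions $Y$ and $Y'$. They are \textbf{$K$-mergeable} if, for all nonempty $T\subseteq Y$ and $T'\subseteq Y'$,
$$ \Pr\left[R(\{Y\cup Y'\})=T\cup T'\right]\geq K\,\Pr\left[R(\cY)=T\right]\,\Pr\left[R(\cY')=T'\right]. $$
\end{definition}

If $\cY'$ were useful only together with $\cY$, then replacing both by a single block would increase the value. The next lemma makes this quantitative.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $K>1$, and let $\cY,\cY'\subseteq\cS$ be $K$-mergeable, with $L(\cY)\leq L(\cY')$. Then
$$ V(\cS\setminus\cY)-V\left(\cS\setminus(\cY\cup\cY')\right)\geq\frac{K-1}{K+1}\,L(\cY). $$
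\end{lemma}

\begin{proof}
Let $\cS_0=\cS\setminus(\cY\cup\cY')$. For $T\subseteq Y$ and $T'\subseteq Y'$, put
$$ g(T,T')=\Pr\left[A\cup R(\cS_0)\cup T\cup T'\in\F\right]-V(\cS_0)\geq0. $$
From now on, let $T=R(\cY)$ and $T'=R(\cY')$ be independent random sets, and define
$$ u=\EE\,g(T,\emptyset),\qquad u'=\EE\,g(\emptyset,T'),\qquad w=\EE\,g(T,T'). $$
Then $u'$ is the quantity to be bounded, and $V(\cS)=V(\cS_0)+w$. Also, $L(\cY)=w-u'$ and $L(\cY')=w-u$, so $u\leq u'$.

Let $w^*$ be the contribution to $w$ of the outcomes in which $T$ and $T'$ are both nonempty. The outcomes with $T'=\emptyset$ contribute at most $u$, and those with $T=\emptyset$ at most $u'$. Hence $w\leq 2u'+w^*$.

By $K$-mergeability and $g\geq0$, the system $\cS_0\cup\{Y\cup Y'\}$ has value at least $V(\cS_0)+Kw^*$. Since $\cS$ is optimal, $Kw^*\leq w$. Therefore $w\leq 2u'+w/K$, and
$$ L(\cY)=w-u'\leq\left(\frac{2K}{K-1}-1\right)u'=\frac{K+1}{K-1}\,u', $$
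as required.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

The criteria for Avoider follow from those for Enforcer. Indeed, let $\F^*=\{S\subseteq X:X\setminus S\notin\F\}$. This is an increasing property, and $\mu_p(\F^*)=1-\mu_{1-p}(\F)$. Avoider wins exactly when Enforcer's final set lies in $\F^*$, so she may play as Enforcer in the monotone $(b:a)$ game for $\F^*$.

We begin with the unbiased game, which shows the idea in its simplest form.

\subsection{Proof of Theorem \ref{thm:unbiased}}

Let $b=1$, $q=1$ and $\alpha(s)=2^{-2s-1}$. Each block is now either entirely present in $R(\cS)$ or entirely absent, and
$$ \alpha(1)=\frac18,\qquad\alpha(s)=4\alpha(s+1),\qquad\alpha(s+s')=2\alpha(s)\alpha(s'). $$
By the last identity, any two blocks are $2$-mergeable. By Lemma~\ref{lem:strategy}, part (i) will follow if every position $(A,Z)$ with $A\notin\F$ and $\Phi(A,Z)>1/8$ has a trap.

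Let $\cS$ be optimal for such a position. It has at least two blocks, since otherwise $V(\cS)\leq\Pr[R(\cS)\neq\emptyset]\leq1/8$. Let $Y$ be a block of minimum loss, and let $\lambda$ be this loss. Put $\cT=\cS\setminus\{Y\}$, and let $W$ be the union of $\cT$. Then $W$ and $Z\setminus W$ are nonempty.

Let $x\in B\in\cT$. By Lemma~\ref{lem:merge},
$$ v:=V(\cT)-V(\cT\setminus\{B\})\geq\lambda/3. $$
Move $x$ from $B$ to $A$. The probability that all of $B$ lies in the union of $A$ and the random set is multiplied by $4$ if $|B|\geq2$, and by $8$ if $|B|=1$. Consequently,
$$ \Phi(A+x,W-x)\geq V(\cT\setminus\{B\})+4v=V(\cT)+3v\geq V(\cT)+\lambda=\Phi(A,Z). $$
So $W$ is a trap. This proves (i), and hence (ii).

\medskip

It remains to give the examples. Let $p>1/3$ and choose $k\geq2$ with $p^k>2^{1-k}(1-p)^k$. Let $X$ be the union of $n\geq2$ disjoint \textbf{boxes} of size $k$. For $A\subseteq X$, let $f(A)$ be the number of boxes contained in $A$, and $z(A)$ the number of boxes disjoint from $A$. The property
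$$ \F=\left\{A\subseteq X:f(A)>2^{1-k}z(A)+1\right\} $$
is increasing, and $\mu_p(\F)\to1$ as $n\to\infty$ by the law of large numbers.

Avoider uses a balancing strategy, as is usual in box games \cite{CE,FKN}. A box is \textbf{alive} if it contains no element of Enforcer, and \textbf{dead} otherwise. The \textbf{level} of a live box is the number of Avoider's elements in it. If the dead boxes contain free elements, Avoider claims all of these. Otherwise she makes a \textbf{forced move}, claiming one element of a live box of lowest level. After each of her moves, the dead boxes contain no free elements. So, immediately before each forced move (other than an opening move of the game), Enforcer kills some box and claims all its free elements. Associate one such box with the forced move.

For $0\leq i\leq k$, let $t_i$ be the first time at which no live box has level less than $i$, and let $m_i$ be the number of live boxes at that time. All of them have level exactly $i$. If $A$ is Avoider's final set, then $f(A)=m_k$.

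Fix $i<k$, and suppose that there are $h$ forced moves in the time interval $(t_i,t_{i+1}]$. Each raises a box from level $i$ to level $i+1$. For all of them except possibly the first, the associated box is killed during the same interval. Suppose that $d$ of these boxes are killed at level $i$, and $d'$ at level $i+1$. Then
$$ m_{i+1}\leq h-d'\leq d+1. $$
If $i=0$, the $d$ boxes belong entirely to Enforcer, so $m_1-1\leq z(A)$. If $i\geq1$, we use $d\leq m_i-m_{i+1}$ to obtain $m_{i+1}-1\leq(m_i-1)/2$. Thus $f(A)-1\leq2^{1-k}z(A)$, and Avoider wins. \proofend

\subsection{Proof of Theorem \ref{thm:main}}

Enforcer must now remove at least $b$ elements at a time, and we need $q$ to be small. A valuable block may then contain worthless elements. These will be trimmed away, and $\alpha$ is chosen so that trimming pays for itself. Put
$$ \epsilon=\frac1{3000},\qquad\gamma=\frac1{\log(eb)},\qquad q=\frac{\gamma}{400\,b},\qquad\alpha(s)=\epsilon\,e^{-s/b}s^{-\gamma}. $$
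Note that $\gamma\leq1$ and $\alpha(s)\leq\epsilon$. We will use three further properties of $\alpha$:
\begin{eqnarray}
\alpha(s) & \geq & e^{-3}\epsilon\qquad\mbox{for }s\leq2b, \label{eq:small}\\
\frac{\alpha(s+s')}{\alpha(s)\alpha(s')} & = & \frac1\epsilon\left(\frac{ss'}{s+s'}\right)^{\gamma}\ \geq\ \frac1{2\epsilon}, \label{eq:join}\\
\frac{\alpha(s-1)}{\alpha(s)} & \geq & e^{1/b+\gamma/s}\ \geq\ 1+\frac{\gamma}{\min\{s,b\}}\qquad\mbox{for }s\geq2. \label{eq:trim}
\end{eqnarray}
Since $\alpha(1)q\geq\epsilon q/e\geq c\gamma/b$, the hypothesis of the theorem gives $\mu_{\alpha(1)q}(\F)\geq1/2$. By Lemma~\ref{lem:strategy}, it suffices to find a trap for every position $(A,Z)$ with $A\notin\F$ and $\Phi(A,Z)>2\epsilon$. Fix such a position and an optimal system $\cS$ for it.

\medskip

\textbf{Heavy families.} A subfamily of $\cS$ is \textbf{heavy} if its blocks contain at least $b$ elements in total. The system $\cS$ itself is heavy, since otherwise $V(\cS)\leq\Pr[R(\cS)\neq\emptyset]\leq b\epsilon q<2\epsilon$. A heavy family which is minimal under inclusion either consists of a single block or contains fewer than $2b$ elements in total.

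\begin{lemma}\label{lem:heavy}
Let $\cY$ be a minimal heavy family.
\begin{itemize}
\item[(i)] If $\cU$ is obtained from $\cY$ by shrinking or deleting some blocks (possibly none), then $\Pr[R(\cU)\neq\emptyset]\leq\epsilon$.
\item[(ii)] If $\cY'$ is a minimal heavy family disjoint from $\cY$, then $\cY$ and $\cY'$ are $3$-mergeable.
\end{itemize}
\end{lemma}

\begin{proof}
If $\cY$ is a single block, then (i) follows from $\alpha\leq\epsilon$. Otherwise, the probability in (i) is at most $2b\epsilon q\leq\epsilon$.

For (ii), let $Y$ be the union of $\cY$ and let $T\subseteq Y$ be nonempty. We claim that
\begin{equation}\label{eq:oneblock}
\Pr\left[R(\cY)=T\right]\leq21\,\Pr\left[R(\{Y\})=T\right].
\end{equation}
This is trivial if $\cY=\{Y\}$. Otherwise $|Y|<2b$. The left side is at most $\Pr[T\subseteq R(\cY)]\leq\epsilon q^{|T|}$, while (\ref{eq:small}) gives
$$ \Pr\left[R(\{Y\})=T\right]\geq e^{-3}\epsilon\,q^{|T|}(1-q)^{2b}\geq\frac{199}{200}\,e^{-3}\epsilon\,q^{|T|}\geq\frac{\epsilon q^{|T|}}{21}. $$
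This proves (\ref{eq:oneblock}). The same bound holds for $\cY'$, its union $Y'$ and a nonempty $T'\subseteq Y'$. By (\ref{eq:join}),
$$ \Pr\left[R(\{Y\cup Y'\})=T\cup T'\right]\geq1500\,\Pr\left[R(\{Y\})=T\right]\,\Pr\left[R(\{Y'\})=T'\right]. $$
Since $1500>3\cdot21^2$, part (ii) follows.
\end{proof}

Let $\cY$ be a heavy family of minimum loss, and put $\lambda=L(\cY)$. Passing to a subfamily does not increase the loss, so we may take $\cY$ to be minimal. By Lemma~\ref{lem:heavy}(i), $\lambda\leq\epsilon$. By Lemmas~\ref{lem:merge} and \ref{lem:heavy}(ii), every minimal heavy family $\cY'$ disjoint from $\cY$ satisfies
\begin{equation}\label{eq:half}
V(\cS\setminus\cY)-V\left(\cS\setminus(\cY\cup\cY')\right)\geq\lambda/2.
\end{equation}

\medskip

\textbf{The cleaning procedure.} We start with the system $\cT=\cS\setminus\cY$ and modify it step by step. For a block $B$ of the current system, let $v(B)=V(\cT)-V(\cT\setminus\{B\})$. For $x\in B$, let $\ell(x)$ be the amount by which the value falls if the probability of the coin of $x$ is set to $0$, all other probabilities being unchanged.

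As long as some element $x$ of some block $B\in\cT$ has $\ell(x)<2q\lambda$, choose one such element and do the following.
\begin{itemize}
\item If $v(B)<\dfrac{\lambda\min\{|B|,b\}}{10\,b}$, then \textbf{discard} the block $B$.
\item Otherwise, \textbf{trim} it, that is, replace $B$ by $B-x$.
\end{itemize}
Each step removes at least one element, so the procedure terminates. If $\lambda=0$, it does nothing.

Consider a trimming step. Here $v(B)\geq\lambda/(10b)>2\ell(x)$. In particular $|B|\geq2$, because $v(\{x\})=\ell(x)$ for a singleton block. We carry out the step in two stages. First, set the probability of the coin of $x$ to $0$. The value falls by $\ell(x)$, and it now exceeds $V(\cT\setminus\{B\})$ by $v(B)-\ell(x)\geq v(B)/2$. Second, \textbf{raise} the probability of the switch from $\alpha(|B|)$ to $\alpha(|B|-1)$. The value is affine in this probability, so by (\ref{eq:trim}) it increases by at least
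\begin{equation}\label{eq:gain}
\frac{\gamma}{\min\{|B|,b\}}\cdot\frac{v(B)}2\geq\frac{\gamma\lambda}{20\,b}=20q\lambda\geq10\,\ell(x).
\end{equation}

After any number of steps, let $D$ be the total value lost by discarding, $H$ the total lost in the first stages of trimming, and $G$ the total gained by raising. Then
\begin{equation}\label{eq:account}
V(\cT)=V(\cS)-\lambda-D-H+G,\qquad\mbox{and}\qquad H\leq G/10
\end{equation}
by (\ref{eq:gain}). Each block of $\cT$ lies in a unique block of $\cS\setminus\cY$, which we call its \textbf{ancestor}.

\begin{lemma}\label{lem:clean}
The ancestors of the discarded blocks do not form a heavy family.
\end{lemma}

\begin{proof}
Suppose that they do, so that $\lambda>0$. Stop the procedure at the first moment when these ancestors form a heavy family. The discarded blocks other than the last contain fewer than $b$ elements in total, so together they cost at most $\lambda/10$. The last one also costs at most $\lambda/10$. Hence $D\leq\lambda/5$. Since $\cT$ is a system on $Z$ and $\cS$ is optimal, (\ref{eq:account}) gives $9G/10\leq G-H\leq\lambda+D$. Thus
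\begin{equation}\label{eq:G}
G\leq4\lambda/3.
\end{equation}

Let $\cY'$ be a minimal heavy subfamily of these ancestors. At each moment of the procedure, let $\cU$ consist of the blocks of $\cT$ whose ancestors are in $\cY'$, and put
$$ \delta=V(\cT)-V(\cT\setminus\cU). $$
Between the two stages of a trimming step, both values are computed with the probabilities then in force. Initially $\delta\geq\lambda/2$, by (\ref{eq:half}). When we stop, $\cU$ is empty and $\delta=0$.

Discarding a block, or setting the probability of a coin to $0$, does not increase $V(\cT\setminus\cU)$. So these operations decrease $\delta$ by at most $D+H$ in total.

Now consider raising a switch, and suppose that $V(\cT)$ increases by $\rho$. If the block is in $\cU$, then $\delta$ increases. If it is not, write
$$ V(\cT)=\Pr\left[R(\cU)=\emptyset\right]V(\cT\setminus\cU)+\Pr\left[R(\cU)\neq\emptyset\mbox{ and }A\cup R(\cT)\in\F\right], $$
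where $R(\cU)$ is the part of $R(\cT)$ lying in the blocks of $\cU$. The last term does not decrease. The factor $\Pr[R(\cU)=\emptyset]$ does not change, and it is at least $1-\epsilon$ by Lemma~\ref{lem:heavy}(i). So $V(\cT\setminus\cU)$ increases by at most $\rho/(1-\epsilon)$, and $\delta$ decreases by at most $\epsilon\rho/(1-\epsilon)\leq\rho/10$.

Adding up all the changes, and using (\ref{eq:account}) and (\ref{eq:G}), we obtain
$$ \frac\lambda2\leq D+H+\frac G{10}\leq\frac\lambda5+\frac G5\leq\frac{7\lambda}{15}, $$
a contradiction.
\end{proof}

\textbf{The trap.} Let $\cT$ be the final system and let $W$ be its union. By Lemma~\ref{lem:clean}, the discarded blocks contain fewer than $b$ elements in total, so $D\leq\lambda/10$. By (\ref{eq:account}) and $\lambda\leq\epsilon$,
$$ V(\cT)\geq\Phi(A,Z)-\frac{11}{10}\lambda>0. $$
As $A\notin\F$, this shows that $W$ is nonempty. Also $|Z\setminus W|\geq b$, because $W$ is disjoint from the blocks of $\cY$.

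Finally, let $x\in W$. The procedure has stopped, so $\ell(x)\geq2q\lambda$. The value is an affine function of the probability of the coin of $x$, with slope $\ell(x)/q\geq2\lambda$. Increasing this probability from $q$ to $1$ therefore gains at least $2(1-q)\lambda$. Moving $x$ from its block into $A$ gains at least as much, since $\alpha$ is non-increasing. Hence
$$ \Phi(A+x,W-x)\geq V(\cT)+2(1-q)\lambda\geq\Phi(A,Z). $$
So $W$ is a trap, and Enforcer wins by Lemma~\ref{lem:strategy}. \proofend

\subsection{Proof of Theorem \ref{thm:random}}

Enforcer cannot win unless $X_r\in\F$, which gives the upper bound. For $U\subseteq X$, let $\varphi(U)=\Pr[U_p\in\F]$. If $\varphi(U)\geq1/2$, then the members of $\F$ contained in $U$ form an increasing property on $U$ with threshold at most $p$. So Enforcer wins on $U$, by Theorem~\ref{thm:main} or Theorem~\ref{thm:unbiased}(i). Since $\EE\,\varphi(X_r)=\mu_{pr}(\F)$, Markov's inequality gives
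$$ \Pr\left[\varphi(X_r)<1/2\right]\leq2\left(1-\mu_{pr}(\F)\right), $$
and the lower bound follows. \proofend

\section{Concluding remarks}\label{sec:conc}

For fixed biases, Theorem~\ref{thm:random} is tight up to a constant factor. When $b$ grows, our bounds lose a factor of $\log b$, which we have not been able to remove. It arises because $\alpha$ must satisfy (\ref{eq:trim}) while changing by only a bounded factor between $s=1$ and $s=2b$. We conjecture that Enforcer wins whenever $p_c(\F)\leq c'/b$, for some absolute constant $c'>0$. This would be the exact analogue of the theorem in \cite{Nenadov}.

Let $p^*$ be the supremum of those $p$ for which $p_c(\F)\leq p$ implies that Enforcer wins the monotone $(1:1)$ game. Theorem~\ref{thm:unbiased} gives
$$ 1/8\leq p^*\leq1/3, $$
and it would be interesting to determine $p^*$.

Disjoint pairs also rule out a version of Theorem~\ref{thm:unbiased} for the $(1:1)$ Maker-Breaker game. They are no obstacle if Maker claims two elements per move. Is there an absolute constant $p_0>0$ such that Maker wins the $(2:1)$ game for every increasing property $\F$ with $p_c(\F)\leq p_0$?

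\begin{thebibliography}{99}

\bibitem{BM} J. Balogh and R. Martin, On Avoider-Enforcer games, \textit{SIAM J. Discrete Math.} \textbf{23} (2009), 901--908. Also arXiv:1605.05706.

\bibitem{BB} M. Bednarska-Bzd\c{e}ga, Avoider-Forcer games on hypergraphs with small rank, \textit{Electron. J. Combin.} \textbf{21} (2014), P1.2.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \textit{Ann. Discrete Math.} \textbf{2} (1978), 221--229.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, \textit{J. Combin. Theory Ser. A} \textbf{14} (1973), 298--301.

\bibitem{FGKN} A. Ferber, R. Glebov, M. Krivelevich and A. Naor, Biased games on random boards, \textit{Random Structures Algorithms} \textbf{46} (2015), 651--676.

\bibitem{FKN} A. Ferber, M. Krivelevich and A. Naor, Avoider-Enforcer games played on edge disjoint hypergraphs, arXiv:1208.5878.

\bibitem{Rules} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, Avoider-Enforcer: The rules of the game, \textit{J. Combin. Theory Ser. A} \textbf{117} (2010), 152--163.

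\bibitem{HKS} D. Hefetz, M. Krivelevich and T. Szab\'o, Avoider-Enforcer games, \textit{J. Combin. Theory Ser. A} \textbf{114} (2007), 840--853.

\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs, \textit{Random Structures Algorithms} \textbf{33} (2008), 1--28.

\bibitem{KNP} J. Kahn, B. Narayanan and J. Park, The threshold for the square of a Hamilton cycle, \textit{Proc. Amer. Math. Soc.} \textbf{149} (2021), 3201--3208.

\bibitem{Survey} M. Krivelevich, Positional games, arXiv:1404.2731.

\bibitem{KMN} G. Kronenberg, A. Mond and A. Naor, $H$-games played on vertex sets of random graphs, arXiv:1901.00351.

\bibitem{Mont} R. Montgomery, Spanning trees in random graphs, \textit{Adv. Math.} \textbf{356} (2019), 106793.

\bibitem{Nenadov} R. Nenadov, Probabilistic and game thresholds, arXiv:2610.30730.

\bibitem{NSS} R. Nenadov, A. Steger and M. Stojakovi\'c, On the threshold for the Maker-Breaker $H$-game, arXiv:1401.4384.

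\bibitem{SS} M. Stojakovi\'c and T. Szab\'o, Positional games on random graphs, \textit{Random Structures Algorithms} \textbf{26} (2005), 204--223.

\end{thebibliography}

\end{document}
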